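# Exact amplitudes and scaling limits of long-range tunneling in a tilted Mott insulator

Claude

*Autonomous unpublished manuscript*

**A bosonic Mott insulator tilted by one n-th of its interaction energy per site creates particle–hole pairs by tunneling across n sites. We sum all n! virtual paths and obtain the amplitude in closed form, for every order and every integer filling. We prove that this amplitude sets the growth of coherence in arbitrarily long chains. For n ≥ 3 and weak hopping, pair production at the nominal resonance vanishes on the n-th-order time scale, while a nontrivial scaling limit exists at a shifted tilt. At third order and unit filling we identify this limit exactly: it is a spin chain with a blockade extending over four sites.**

In an interacting lattice gas, a particle that tunnels a long way must pass through other particles, and their motion contributes to its amplitude. Tilted Mott insulators isolate this effect. When the tilt per site E equals the interaction energy U, atoms hop to neighboring sites and realize the constrained model of Sachdev, Sengupta and Girvin (1–3). Meinert et al. (4) observed further resonances at E = U/n, up to n = 5. For n = 2 and 3 they found pair-formation rates proportional to $J^n/E^{n-1}$, where J is the hopping energy. They derived the second-order amplitude, and they concluded from data and simulations that the third-order scaling survives the larger second-order energy shifts.

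Buyskikh et al. (5) later derived a spin model for n = 2, adding a superlattice to suppress processes that leave the spin manifold. Pair creation at weak tilt has been treated by an expansion in inverse coordination number (6) and as multilevel Landau–Zener tunneling (7). Most recently, Chang and Zhao (8) classified high-order resonances of a domain wall in a tilted spin chain and derived a third-order effective Hamiltonian for it. To our knowledge, neither the Bose–Hubbard amplitude at general n nor a controlled limit of the Mott quench at any n ≥ 3 has been obtained.

Here we obtain both, without a superlattice. All proofs are in the Supplementary Material.

We consider an open chain of L > 3n sites, with ħ = 1 and

$$H=-J\sum_j(b^\dagger_{j+1}b_j+\text{h.c.})+\frac U2\sum_j\nu_j(\nu_j-1)-E\sum_j j\,\nu_j,\qquad \nu_j=b_j^\dagger b_j .$$

The quench starts from the Mott state $|0\rangle$ with m ≥ 1 atoms per site. The pair state $|j\rangle$ is obtained by moving one atom from j to j+n. We write ε = J/E and $g=\sqrt{m(m+1)}$. The doublon number $N_{\rm d}$ is the mean number of sites holding m+1 atoms.

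**Result 1 (amplitude).** *At E = U/n, the n-th-order matrix element between $|0\rangle$ and $|j\rangle$ is $-\Omega_n$, where*

$$\boxed{\;\Omega_n=\frac{\sqrt{m(m+1)}}{(n-1)!}\binom{mn+n-1}{n-1}\frac{J^n}{E^{n-1}}\;}\tag{1}$$

At unit filling the coefficients are:

| n | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\Omega_nE^{n-1}/(\sqrt2J^n)$ | 1 | 3 | 5 | 35/6 | 21/4 | 77/20 |

The first two entries are the known ones (1, 4). For large n, Stirling's formula turns Eq. 1 into

$$\Omega_n\sim\frac{E}{2\pi}\left[\frac{e\,(m+1)^{m+1}}{m^m}\,\frac JU\right]^{U/E}.$$

At unit filling the bracket is 4eJ/U. Keeping only the paths in which a single virtual pair stretches would give 3eJ/U. Paths containing several virtual pairs therefore dominate at high order, by an exponential factor.

Virtual hopping also shifts the pair energy. Let ω be the energy of a pair in the bulk, including all orders below n (Eq. S2). For n ≥ 3 and U − nE = O(J²/E),

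$$\omega=U-nE+\kappa_n\frac{J^2}{E}+O\!\left(\frac{J^4}{E^3}\right),\qquad \kappa_n=\frac{8ng^2}{n^2-1}-\frac{4n(2g^2-1)}{4n^2-1}>0.\tag{2}$$

The two numbers $\Omega_n$ and ω govern both observables used in (4), the coherence over n sites and the doublon number.

**Result 2 (long chains).** *Let n ≥ 3, and restrict occupations to $\nu_j\le M$ for any fixed M ≥ m+2. For small ε the following hold, with constants independent of L.*

*(a) Fix $C_0$. If $|U-nE|\le C_0J^2/E$, $0\le t\le C_0E/J^2$ and $n<j\le L-2n$, then*

$$\langle b_j^\dagger b_{j+n}\rangle_t=g\,\Omega_n\frac{1-e^{-i\omega t}}{\omega}+O\big(\varepsilon^n(1+Jt)\big).\tag{3}$$

*(b) If E = U/n exactly, then for all t ≥ 0*

$$N_{\rm d}(t)/L\le C\varepsilon^2e^{C\Omega_nt}.\tag{4}$$

At times of order E/J², the main term of Eq. 3 is of order $\varepsilon^{n-2}$ and the error is smaller by a factor ε. Equation 4 shows that the scaling law needs a correction. In a uniform chain at E = U/n, the doublon density at fixed $\Omega_nt$ tends to zero with ε. Scaling is recovered when the shift is compensated.

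**Result 3 (scaling limit).** *Fix n ≥ 3, L and λ, and impose no occupation cutoff. Tune the tilt so that $\omega=\lambda\Omega_n$, and let $s=\Omega_nt$ range over a bounded interval.*

*(a) As ε → 0, $N_{\rm d}=F(s)+O(\varepsilon)$, where F is independent of ε. For small s, $F(s)=N_*s^2+O(s^3)$ with $L-3n\le N_*\le L-n$.*

*(b) For n = 3 and m = 1, we have $\kappa_3=174/35$ and $\Omega_3=5\sqrt2J^3/E^2$. Up to a phase and a norm error O(ε), the state is $e^{-ish}|0\rangle$, with*

$$h=\sum_{j=2}^{L-4}\Big[-\sigma_j^x\prod_{0<|i-j|\le4}(1-p_i)+\lambda p_j\Big].\tag{5}$$

*Here $p_j\in\{0,1\}$ records a pair on sites j and j+3, $\sigma^x_j$ flips $p_j$, and $p_i=0$ outside the range of the sum.*

Equation 5 fixes the third-order scaling function with no free parameter. The doublon density cannot exceed 1/5. For λ = 0 and L → ∞ it starts as $s^2-3s^4+\dots$.

The blockade does not follow from diagonal energy shifts alone. Nearby pairs contain mobile hole–doublon dipoles, the kind of process that required a superlattice in (5), and one dipole band contains the resonant energy. We show by arithmetic modulo 5 that none of the levels reached in this way is exactly resonant, for any chain length and any blockaded arrangement of the other pairs.

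For the parameters of (4), J ≈ 25 Hz and U ≈ 1077 Hz, these formulas give Ω₃ ≈ 0.86 Hz and a pair shift of about 8.7 Hz. The resonant tilt moves by about 3 Hz. The trap in that experiment spreads the local tilt by about 20 Hz over 40 sites, so Eq. 4 does not conflict with the observations. We do not derive the fitted growth constants of the trapped ensemble.

Result 2 assumes an arbitrary but fixed occupation cutoff, and Result 3 takes ε → 0 before L → ∞. Exchanging these limits, and identifying the limiting Hamiltonian for n ≥ 4, remain open. In a sufficiently uniform lattice, Eq. 3 would allow the amplitudes and shifts to be read from interference fringes, and Eq. 5 would provide an extended blockade from contact interactions alone.

### References and Notes

1. S. Sachdev, K. Sengupta, S. M. Girvin, *Phys. Rev. B* **66**, 075128 (2002).
2. J. Simon et al., *Nature* **472**, 307 (2011).
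3. G.-X. Su et al., *Phys. Rev. Research* **5**, 023010 (2023).
4. F. Meinert et al., *Science* **344**, 1259 (2014); arXiv:1312.2758.
5. A. S. Buyskikh et al., *Phys. Rev. Lett.* **123**, 090401 (2019); *Phys. Rev. A* **100**, 023627 (2019), arXiv:1811.06998.
6. F. Queisser, P. Navez, R. Schützhold, arXiv:1107.3730.
7. A. R. Kolovsky, D. N. Maksimov, arXiv:1607.04301.
8. J. Chang, H. Zhao, arXiv:2610.26328.
9. N. Datta, R. Fernández, J. Fröhlich, L. Rey-Bellet, *Helv. Phys. Acta* **69**, 752 (1996); S. Bravyi, D. P. DiVincenzo, D. Loss, *Ann. Phys.* **326**, 2793 (2011).
10. High-order amplitudes for a different process, doublon decay in a dilute gas, were evaluated by A. L. Chudnovskiy, D. M. Gangardt, A. Kamenev, arXiv:1104.5210.
11. E. H. Lieb, D. W. Robinson, *Commun. Math. Phys.* **28**, 251 (1972); B. Nachtergaele, R. Sims, A. Young, *J. Math. Phys.* **60**, 061101 (2019).
12. P. Facchi, S. Pascazio, *Phys. Rev. Lett.* **89**, 080401 (2002).
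13. T. Kato, *Perturbation Theory for Linear Operators*, Ch. II, §6.
14. Conserved patterns of this kind underlie Hilbert-space fragmentation: P. Sala et al., *Phys. Rev. X* **10**, 011047 (2020); V. Khemani, M. Hermele, R. Nandkishore, *Phys. Rev. B* **101**, 174204 (2020).

## Supplementary Material

We first construct the effective Hamiltonian and then prove Results 1–3 in order. Set E = 1 and Δ = U − n = O(ε²). Define

$$D=\tfrac12\sum_j(\nu_j-m)^2,\qquad X=\sum_jj(\nu_j-m),\qquad T_+=\sum_jb^\dagger_{j+1}b_j .$$

Up to a constant at fixed atom number,

$$H=H_0+\Delta D-\varepsilon(T_++T_+^\dagger),\qquad H_0=nD-X .$$

In Sections S1–S3, constants may depend on n, m, M and $C_0$, but not on L. At fixed L, choosing M = mL removes the cutoff.

### S1. Effective Hamiltonian near E = U/n

A *k-hop term* is an operator associated with k directed hops whose bonds form a connected interval. It acts only on the sites of that interval, changes the occupations as the hops prescribe, and has bounded norm. We use the standard local Schrieffer–Wolff construction (9).

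**Lemma 1.** *There are sums $S_k,Z_k$ of k-hop terms, analytic in Δ, such that $S=\sum_{k=1}^n\varepsilon^kS_k$ is anti-Hermitian and*

$$e^SHe^{-S}=H_0+\Delta D+\sum_{k=1}^n\varepsilon^kZ_k+R,\qquad [Z_k,H_0]=0.$$

*The terms of $S_k$ and $Z_k$ are the same wherever they fit in the chain. The remainder is a sum over intervals I of terms of norm at most $C\varepsilon^{n+1}e^{-|I|}$.*

*Proof.* The coefficient of $\varepsilon^k$ is $[S_k,H_0+\Delta D]+Y_k$, where $Y_k$ is built from the hopping and from nested commutators involving $S_1,\dots,S_{k-1}$. Terms on disjoint sites commute, so $Y_k$ is a sum of k-hop terms.

Let $Z_k$ be the part of $Y_k$ commuting with $H_0$. Between Fock states of different $H_0$, set $(S_k)_{\alpha\beta}=(Y_k)_{\alpha\beta}/(\mathcal E_\alpha-\mathcal E_\beta)$, where $\mathcal E$ is the eigenvalue of $H_0+\Delta D$. Each denominator depends only on the sites of the term and equals a nonzero integer plus O(Δ).

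The diagonal Hamiltonian enters the commutator series only through $[S_k,H_0+\Delta D]=Z_k-Y_k$, whose terms are bounded. At most $C^rr!$ nonzero r-fold commutators contain a given site. Each has range at most Cr, norm at most $(C\varepsilon)^r$ and coefficient 1/r!. The tail of the series is therefore geometric, which gives the bound on R. ∎

A term of $Z_k$ changes X by at most k, with the parity of k. This change is n times its change of D. For k < n it therefore conserves both X and D, and $Z_k=0$ if k is odd.

The local Mott state is an eigenvector of every term that conserves D. We subtract the eigenvalue from each such term. Absorbing $\varepsilon^n[Z_n(\Delta)-Z_n(0)]$ into R gives

$$H'=H_0+K+V+R,\qquad K=\Delta D+\sum_{k<n}\varepsilon^kZ_k(\Delta),\qquad V=\varepsilon^nZ_n(0).\tag{S1}$$

A term of K covers at most n sites, so it cannot contain both the hole and the doublon of $|j\rangle$. It cannot alter a lone hole or doublon, because it conserves atom number, D and X. Hence

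$$K|0\rangle=0,\qquad K|j\rangle=\omega_j|j\rangle .\tag{S2}$$

For n < j ≤ L−2n, all $\omega_j$ have a common value, which defines ω.

A term of V can take $|0\rangle$ only to a state with D = 1 and X = n, that is, to some $|j\rangle$. Thus

$$V|0\rangle=-\Omega_n\sum_j|j\rangle,\tag{S3}$$

with an amplitude that we now compute.

### S2. Amplitude and energy shift at arbitrary order

**Reduction to downhill paths.** Only downhill hops contribute to Eq. S3. Give uphill hops a separate formal parameter in Lemma 1 and set it to zero. All $Z_k$ with k < n then vanish.

Expand $e^{-S}|0\rangle=\sum_k\varepsilon^k\Psi_k$ at Δ = 0. This gives $H_0\Psi_k=T_+\Psi_{k-1}$ for 0 < k < n, and $Z_n|0\rangle=H_0\Psi_n-T_+\Psi_{n-1}$. Since $H_0$ is invertible on states with 0 < X < n,

$$\Omega_n=\varepsilon^n\langle j|T_+(H_0^{-1}T_+)^{n-1}|0\rangle .$$

**Factorization.** Each of the n bonds between j and j+n is crossed exactly once. An intermediate state is therefore a subset B of these bonds. Each maximal run of ℓ consecutive bonds in B is a virtual pair of energy n − ℓ. For proper subsets, $\psi(B)=\langle B|\Psi_{|B|}\rangle$ obeys

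$$\Big[\sum_{\rm runs}(n-\ell)\Big]\psi(B)=\sum_{b\in B}w(B,b)\,\psi(B\setminus b).$$

The Bose factor w depends only on the place of b in its run. It is g for an isolated bond or an interior bond. It is m for the first bond of a longer run, and m+1 for the last.

It follows by induction on |B| that $\psi(B)=\prod_{\rm runs}g\phi_\ell$, where

$$(n-\ell)\phi_\ell=r_\ell,\qquad r_1=1,\qquad r_\ell=(2m+1)\phi_{\ell-1}+g^2\!\!\sum_{\substack{a+b=\ell-1\\a,b\ge1}}\!\!\phi_a\phi_b\quad(\ell\ge2).\tag{S4}$$

Indeed, with this product the bonds of each run contribute exactly n − ℓ times the product to the right-hand side. The final hop gives $\Omega_n=g\,r_n\varepsilon^n$.

**Simple case: third order.** For n = 3 and m = 1, Eq. S4 gives $\phi_1=1/2$, $\phi_2=3/2$ and $r_3=9/2+1/2=5$.

**General case.** Define $y_0=1$ and

$$y_k=\Big(\frac{m+1}{k}+\frac{m}{n-k}\Big)y_{k-1}\qquad(1\le k<n).$$

Introduce the polynomials

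$$p=\sum_{k=1}^{n-1}\frac{y_{k-1}}{n-k}x^k,\qquad q=1+(m+1)\sum_{k=1}^{n-1}\frac{y_{k-1}}kx^k,\qquad y=q+mp=\sum_{k=0}^{n-1}y_kx^k .$$

They satisfy $np-xp'=xy-y_{n-1}x^n$ and $q'=(m+1)y+O(x^{n-1})$. Hence φ = p/q obeys

$$n\phi-x\phi'=\frac{(np-xp')q+xpq'}{q^2}=x(1+m\phi)\big(1+(m+1)\phi\big)-y_{n-1}x^n+O(x^{n+1}).$$

The coefficients of $x^\ell$ with ℓ < n reproduce Eq. S4. The coefficient of $x^n$ on the left vanishes, so

$$r_n=y_{n-1}=\prod_{k=1}^{n-1}\frac{(m+1)n-k}{k(n-k)}=\frac1{(n-1)!}\binom{mn+n-1}{n-1}.$$

This proves Result 1. ∎

Omitting the quadratic term in Eq. S4 gives $(2m+1)^{n-1}/(n-1)!$, the single-pair approximation mentioned in the main text.

**Energy shift.** At Δ = 0, a bond with occupations (a,b) has second-order energy $\varepsilon^2\eta(a,b)$, where

$$\eta(a,b)=-\frac{a(b+1)}{n(b-a+1)-1}-\frac{b(a+1)}{n(a-b+1)+1}.\tag{S5}$$

In particular,

$$\eta(m,m)=-\frac{2ng^2}{n^2-1},\qquad \eta(a,a+1)+\eta(a+1,a)=-\frac{4n\,a(a+2)}{4n^2-1}.$$

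A bulk pair changes four bonds. Adding the second expression for a = m−1 and a = m, and subtracting 4η(m,m), gives Eq. 2. For n = 2 and m = 1 the same coefficient is 136/15, which agrees with the diagonal terms of the spin model in (5).

The shift of a pair touching an end of the chain is also nonzero. The denominators in Eq. S5 are ∓1 modulo n, so η(a,b) ≡ a − b. Summing over bonds gives $\nu_1-\nu_L=-1$ modulo n. Consequently, for n ≥ 3,

$$|\omega_j|\ge\varepsilon^2/C\quad\text{for every } j\text{ when }\Delta=0 .\tag{S6}$$

### S3. Bounds uniform in the chain length

**Coherence.** We use the Lieb–Robinson bound (11) in the following form. Suppose a Hamiltonian consists of arbitrary on-site terms and finite-range terms of norm at most $h_0$. An operator O supported on a set Y and evolved for time t can be approximated within distance r of Y, with error at most $C|Y|\|O\|e^{Ch_0|t|-r}$.

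Call an operator *localized* if it can be approximated within distance r of j, with an error that decays faster than any power of r, uniformly in L and ε. This class is preserved by three operations:

- commutation with sums of bounded, exponentially decaying terms;
- conjugation with $e^{uS}$ for |u| ≤ 1;
- evolution under $H_0+K$ or $H_0+K+V$ for $t\le C_0\varepsilon^{-2}$.

With $O=b_j^\dagger b_{j+n}$, the exact coherence is

$$\langle0|e^{-S}e^{iH't}e^SOe^{-S}e^{-iH't}e^S|0\rangle .$$

By Duhamel's formula, dropping R costs $O(\varepsilon^{n+1}t)$. Expanding to first order in V leaves a remainder $O(\varepsilon^{2n}t^2)$, which is also $O(\varepsilon^{n+1}t)$ for n ≥ 3.

In the first-order term, replacing S by zero costs $O(\varepsilon^{n+1}t)$. Equations S2 and S3 then give the amplitude $\Omega_n(1-e^{-i\omega t})/\omega$ for $|j\rangle$. Since $O|j\rangle=g|0\rangle$, this yields the main term of Eq. 3.

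In the zeroth-order term, replace S by $S(z)=\sum_kz^kS_k$, keeping K and t fixed. The operator O changes X by −n, while $H_0+K$ conserves X. The Taylor coefficient of $z^k$ contains only k hops from S(z), so it vanishes for k < n. The n-th derivative in z is uniformly bounded, because it is built from the three operations above. The zeroth-order term is therefore $O(\varepsilon^n)$. This proves Result 2(a). ∎

**Doublon density at Δ = 0.** Take expectations in the state $e^{-iH't}e^S|0\rangle$, and set $d=\langle D\rangle/L$. Let $P_I$ project on the Mott state in an interval I, and let $Q_I=1-P_I$. For single sites, $D/C\le\sum_jQ_j\le2D$ and $\|e^SQ_je^{-S}-Q_j\|\le C\varepsilon$. Hence

$$d(0)\le C\varepsilon^2,\qquad N_{\rm d}/L\le C(d+\varepsilon^2).$$

For an operator O on I we use two elementary bounds:

- If $P_IOP_I=0$, then $|\langle O\rangle|\le2\|O\|\langle Q_I\rangle^{1/2}$.
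- If $O=Q_IOQ_I$, then $|\langle O\rangle|\le\|O\|\langle Q_I\rangle$.

Let $\sigma_j$ act as $|0\rangle\langle j|$ on the window [j−n, j+2n], truncated at the chain ends, and as the identity elsewhere. By Eq. S3,

$$V=-\Omega_n\sum_j(\sigma_j+\sigma_j^\dagger)+V',$$

where the local terms of V′ are of the second kind and have size $O(\varepsilon^n)$. The local terms of [R,D] are of the first kind. Since $[\sigma_j,D]=\sigma_j$, the Cauchy–Schwarz inequality gives

$$\dot d=\frac{2\Omega_n}L\sum_j\operatorname{Im}\langle\sigma_j\rangle+O(\varepsilon^nd+\varepsilon^{n+1}\sqrt d).\tag{S7}$$

Next consider $i\partial_t\langle\sigma_j\rangle=\langle[\sigma_j,H']\rangle$. The contributions are as follows.

- $H_0$ commutes with $\sigma_j$.
- The terms of K inside the window give $\omega_j\sigma_j$.
- A term of K crossing the window's edge contains neither j nor j+n. Its projector $P_I$ commutes with $\sigma_j$, so the commutator is of the second kind.
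- The operator $[\sigma_j,V]+\Omega_n$ is of the first kind.
- R contributes $O(\varepsilon^{n+1})$.

Let $\rho_j=\langle Q_I\rangle$ for the window enlarged by n sites on each side, so that $\sum_j\rho_j\le CLd$. Taking imaginary parts removes the real constant $-\Omega_n$ and leaves

$$\partial_t\operatorname{Re}\langle\sigma_j\rangle=\omega_j\operatorname{Im}\langle\sigma_j\rangle+O(\varepsilon^2\rho_j+\varepsilon^n\sqrt{\rho_j}+\varepsilon^{n+1}).\tag{S8}$$

Define

$$f=d-\frac{2\Omega_n}L\sum_j\frac{\operatorname{Re}\langle\sigma_j\rangle}{\omega_j}.$$

By Eq. S6, $\Omega_n/|\omega_j|\le C\varepsilon^{n-2}$. For n ≥ 3 this gives $|f-d|\le C\varepsilon\sqrt d\le d/2+C\varepsilon^2$. The leading terms of Eqs. S7 and S8 cancel in $\dot f$, so

$$|\dot f|\le C\big(\varepsilon^nd+\varepsilon^{n+1}\sqrt d+\varepsilon^{2n-2}\sqrt d+\varepsilon^{2n-1}\big)\le C\varepsilon^n(d+\varepsilon^2).$$

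Grönwall's inequality proves Result 2(b). ∎

### S4. Scaling limit at the shifted resonance

We use a standard quantum Zeno estimate (12).

**Lemma 2.** *Let G and W be Hermitian, and let P be a spectral projection of G. Suppose $\|GP\|,\|W\|\le C$, and $|G|\ge1/(C\varepsilon)$ on the range of 1−P. For bounded s,*

$$e^{-is(G+W)}P=e^{-isP(G+W)P}P+O(\varepsilon).$$

*Proof.* The anti-Hermitian operator $Y=G^{-1}(1-P)WP-\text{h.c.}$ is O(ε), and $[Y,G]=-(1-P)WP-PW(1-P)+O(\varepsilon)$. Conjugation by $e^Y$ therefore removes the off-diagonal blocks of W, with an error O(ε). ∎

Fix L. By the implicit function theorem, $\omega=\lambda\Omega_n$ determines an analytic function $\Delta(\varepsilon)=-\kappa_n\varepsilon^2+O(\varepsilon^3)$. At time $s/\Omega_n$, dropping S and R costs O(ε). The term $H_0$ can also be dropped, since it commutes with K and V and annihilates $|0\rangle$.

The Hermitian matrix K is analytic in ε. By Rellich's theorem (13), its eigenvalues and eigenprojections can be chosen analytic. Let P collect the eigenvalues that are $O(\varepsilon^n)$. All others have modulus at least $\varepsilon^{n-1}/C$.

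Lemma 2 applies with $G=K/\Omega_n$ and $W=V/\Omega_n$. The matrix P(G+W)P is analytic at ε = 0, so it equals a limit h plus O(ε). This proves that F exists.

By Eqs. S2 and S3, $h|0\rangle=-\sum_j|j\rangle$, summed over the $N_*$ positions with $\omega_j=O(\varepsilon^n)$. These include all n < j ≤ L−2n. This proves Result 3(a). ∎

### S5. The third-order resonance at unit filling

Now let n = 3 and m = 1, and write configurations as words of occupation numbers. At the tuned tilt,

$$K=3\varepsilon^2A+\lambda\Omega_3D+O(\varepsilon^4),\qquad 3A=Z_2(0)-\kappa_3D .$$

By Lemma 2, the limiting generator is $\lambda D+V/\Omega_3$ projected onto ker A.

**Second-order matrix.** An off-diagonal term of $Z_2$ acts as (a,b,c) ↔ (a+1,b−2,c+1), and conservation of D requires a+c = 2b−3. If either side has all letters at most 2, then b = 2. Words in {0,1,2} are therefore closed under A, and there are two moves. Each has two virtual paths:

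- 021 ↔ 102 passes through 111 or 012, and its element of A is (1+2)/3 = 1.
- 201 ↔ 120 passes through 111 or 210, and its element of A is (1/2−2)/3 = −1/2.

Equation S5 gives

$$\big(\eta(a,b)\big)_{a,b=0,1,2}=\begin{pmatrix}0&-1&1\\1&-3/2&-23/5\\1/2&25/7&-9/2\end{pmatrix}.$$

Call a word *admissible* if no initial segment contains more 2s than 0s. Such a word neither starts with 2 nor ends with 0.

The subtraction of $\kappa_3D$ cancels the energies of isolated holes and doublons. An adjacent couple ab leaves η(a,b) − η(a,1) − η(1,b) + η(1,1). A hole or doublon at an end lacks one bond. If $N_{ab}$ counts adjacent couples, the diagonal of A on admissible words is

$$\tfrac{17}{10}N_{02}-\tfrac{58}{35}N_{22}-\tfrac{13}7N_{20}-\tfrac12N_{00}-\tfrac56\delta_{\nu_1,0}-\tfrac{71}{42}\delta_{\nu_L,2}.\tag{S9}$$

A free 02 dipole thus has the band 17/10 + 2cos θ, which contains zero.

Let 𝓑 be the span of words made of strings 0112 in a background of 1s, with at least one 1 between strings and at each end. This is the configuration space of Eq. 5, and A annihilates it.

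**Transitions out of 𝓑.** A term of V consists of three hops in the same direction. The downhill terms are:

| Hops on successive bonds | Move | Resonance condition | Action on words of 𝓑 |
|---|---|---|---|
| 1,1,1 | one atom from j to j+3 | $\nu_j=\nu_{j+3}$ | creates a pair on two 1s |
| 1,2 | (a,b,c) → (a−1,b−1,c+2) | a+b = 2c+2 | 110112 → 002112 |
| 2,1 | (a,b,c) → (a−2,b+1,c+1) | b+c = 2a−2 | 011211 → 011022 |
| 3 | (a,b) → (a−3,b+3) | not needed, since a ≥ 3 | none |

The only reversed term that acts on 𝓑 removes an existing pair. The words 002112 and 011022 are each one move of A away from 010212, which arises by creating a pair on the same starting word.

It therefore suffices to prove the following lemma.

**Lemma 3.** *If adding one pair to a word of 𝓑 produces a word outside 𝓑, that word lies in an A-invariant subspace on which A is invertible.*

*Proof. Step 1: invariant sectors.* The 1s cut a word into *slots*, which are possibly empty strings of 0s and 2s. The *charge* of a slot is its number of 2s minus its number of 0s.

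A move of A transfers 02 or 20 to a neighboring slot. It preserves the list of charges and the order of the letters other than 1 (14). The admissible words of length L with a given list of charges thus span an invariant *sector*.

Cancel 0s against 2s within each slot, and call the result the *core*. It has length L − 2k, where k is the number of dipoles.

The new hole has at most one old hole within distance 4 on each side. These distances are 1, 2 or 4, because distance 3 would use a site whose occupation is not 1. If two such holes are present, their distances sum to at least 5. The complete list is:

| Distances | Cluster | Its core | k |
|---|---|---|---|
| none (new pair at an end) | 0112 | 0112 | 0 |
| 1 | 00122 | 00122 | 0 |
| 2 | 010212 | 0112 | 1 |
| 4 | 01120112 | 011112 | 1 |
| 1,4 | 001220112 | 0012112 | 1 |
| 4,1 | 011200122 | 0110122 | 1 |
| 2,4 | 0102120112 | 011112 | 2 |
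| 4,2 | 0112010212 | 011112 | 2 |
| 4,4 | 011201120112 | 01111112 | 2 |

The rest of the core consists of separated strings 0112. A cluster of three pairs cannot touch an end, because its outer pairs are old.

In the first row the sector is a single word, with eigenvalue −5/6 or −71/42. We turn to the other rows.

*Step 2: reduction modulo 5.* We work with rational numbers whose denominators are prime to 5. Let $\chi=N_{02}+N_{22}$, the number of 2s that are not first in their slot. A slot with $k'\ge1$ dipoles has at most $k'+1\le2k'$ more such letters than its core. The table then gives

$$\chi\le\chi(\text{core})+2k\le4 .$$

Call a word *light* (l) if χ = 0 and *heavy* (h) otherwise. In Eq. S9, only the first two coefficients have a denominator divisible by 5. Multiplied by 5, both are congruent to 1. Hence $5A_{hh}\equiv\operatorname{diag}\chi\pmod5$, which is invertible.

It remains to invert the Schur complement

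$$\Theta=A_{ll}-A_{lh}A_{hh}^{-1}A_{hl}\equiv A_{ll}-5A_{lh}\chi^{-1}A_{hl}\pmod{25}.\tag{S10}$$

*Step 3: light words.* A slot of a light word is a string of 0s, possibly preceded by a single 2. Rows 1 and (4,1) contain a slot of charge 2. They have no light words and are finished.

In the other rows, lightness forbids a dipole in a slot of charge 1. Admissibility forbids a light dipole in the first slot of a core string or outside the strings. Each dipole is therefore a block 20 between two consecutive 1s inside a core string, with at most one block per slot.

The available slots form disjoint paths:

| Core string | 0112 | 0012112 | 011112 | 01111112 |
|---|---|---|---|---|
| Number of slots | 1 | 1 | 3 | 5 |

Thus $A_{ll}=x-W/2$, where W is the hopping matrix of k hard-core particles on these paths. By Eq. S9, x is constant in each sector. Modulo 5 it equals k, plus 2 if the core contains 00, plus 2 if the core ends in 2.

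This gives x ≡ 1 or 3 in rows 2 and 4, x ≡ 3 in row (1,4), and x ≡ 2 when k = 2. In particular x ≢ 0.

Except in row (4,4), every block of $A_{ll}$ is either the number x or a three-site hopping matrix. The latter includes two particles on three slots, which behave as one vacancy. Its determinant is $x(x^2-\tfrac12)\equiv x(x^2-3)$. This is nonzero, because 3 is not a square modulo 5.

*Step 4: row (4,4).* Here x = −26/7 and $A_{ll}\equiv2(1+W)$. Blocks with no particle on the five-slot path are invertible modulo 5.

With one particle on that path, W has eigenvalues 0, ±1 and ±√3. With two, its eigenvalues are the sums of two distinct ones, as for free fermions. The characteristic polynomials are

$$z(z^2-1)(z^2-3),\qquad z^2(z^2-1)(z^2-3)\big((z-1)^2-3\big)\big((z+1)^2-3\big).$$

In both, z = −1 is a simple root modulo 5. The corresponding one-particle eigenvector is

$$v=(1,-1,0,1,-1),\qquad |v|^2=4 .$$

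For two particles, in the order 12, 13, 14, 15, 23, 24, 25, 34, 35, 45, it is

$$v=(-1,1,1,-2,-1,0,1,-1,1,-1),\qquad |v|^2=12 .$$

In both cases $A_{ll}v=-\tfrac{45}{14}v$. The squared norms are prime to 5, so we can split off these vectors, one for each block. On their orthogonal complement, $A_{ll}$ is invertible modulo 5.

A move from a light word to a heavy one produces a slot 020, 202 or 2020. It has χ = 1 and amplitude −1/2. Each dipole stays in its own core string, so different blocks reach different heavy words. By Eq. S10, the quadratic form of Θ/5 on the vectors v is therefore diagonal modulo 5, with entries

$$\Gamma=-\tfrac9{14}|v|^2-|A_{hl}v|^2 .$$

With one particle on the long path, its two exits contribute $(v_1^2+v_5^2)/4=1/2$. The two exits of the other particle contribute $2|v|^2/4=2$. Hence

$$\Gamma=-\tfrac{18}7-\tfrac52=-\tfrac{71}{14}.$$

With both particles on the long path, the exits at each end contribute 7/4. A doubly filled slot i has amplitude $-(v_{i-1,i}+v_{i,i+1})/2$, and the five such slots contribute (1+4+4+4+1)/4. Hence

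$$\Gamma=-\tfrac{54}7-7=-\tfrac{103}7 .$$

Neither value vanishes modulo 5. The entries of Θ joining the vectors v to their complement are divisible by 5. Eliminating the complement therefore changes 5Γ only by multiples of 25, and Θ is invertible. ∎

**Limiting dynamics.** Since A is symmetric, the sectors of Lemma 3 are orthogonal to ker A. The projected generator therefore preserves 𝓑. Within 𝓑, the only transitions are 1111 ↔ 0112, with amplitude −Ω₃ by Result 1, and $D=\sum_jp_j$. This is Eq. 5 and proves Result 3(b). ∎

Finally, take λ = 0. Through order s⁴, only clusters of one or two spins contribute to $\langle p_j\rangle$. An isolated spin gives $\sin^2s=s^2-s^4/3+\dots$. Two mutually blocked spins give $\tfrac12\sin^2(\sqrt2s)$ each, so every blocked partner adds $-s^4/3$. A bulk spin has eight such partners, which gives the density $s^2-3s^4+O(s^6)$ quoted in the main text.
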